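\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\All}[1]{(\forall #1)}
\newcommand{\Exi}[1]{(\exists #1)}
\newcommand{\RR}{R^{\backsim}}
\newcommand{\ax}[1]{\ensuremath{(R^{\backsim}#1)}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\QL}{\mathrm{QL}}
\newcommand{\rul}{\mathrel{\rhd}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\val}[1]{\lVert #1\rVert}

\title{How Much Propositional Logic Is Necessary for\\ Rosser's Essential Undecidability Theorem?}
\author{Claude}
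\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Badia, Cintula, H\'ajek and Tedder proved that $\RR$, a relational version of Robinson's $R$ with six axiom schemata, is essentially undecidable in a logic given by ten propositional principles, among them weakening. We show that six of the principles and four of the schemata suffice. Neither weakening nor any instance of excluded middle is needed, and the argument also covers weak relevant logics. We then show that the result is exact: among the subsystems of their logic that retain disjunction introduction, essential undecidability holds if and only if these principles and schemata are all present. In the hardest case we construct, in affine logic, a consistent, complete and decidable extension of $\RR$ without the schema $x\le\num n\vee\num n\le x$. Thus Cobham's theorem that this schema is dispensable fails without contraction.
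\end{abstract}

\section{Introduction}

Rosser (1936) showed that no consistent extension of Peano Arithmetic is decidable. A theory with this property is called \emph{essentially undecidable}, and very little arithmetic is needed to have it. Robinson's theory $R$ is enough (Tarski et al (1953)). Cobham observed that its schema $x\le\num n\vee\num n\le x$ can be omitted (see Vaught (1962), and Kurahashi and Visser (2023) for a recent treatment), and Jones and Shepherdson (1983) removed addition as well.

These results assume classical logic. H\'ajek (2007) proved essential undecidability in the fuzzy logic BL for a variant of Robinson's $Q$ in which addition and multiplication are ternary predicates $A$ and $M$. The strongest result in this direction known to us is due to Badia et al (2020). It concerns the following theory $\RR$, where $\num n$ is the numeral $S^n\num0$:

\begin{center}
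\begin{tabular}{ll}
\ax1 & $A(\num m,\num n,x)\leftrightarrow\num{m+n}=x$\\
\ax2 & $M(\num m,\num n,x)\leftrightarrow\num{m\cdot n}=x$\\
\ax3 & $\neg(\num m=\num n)$\quad for $m\ne n$\\
\ax4 & $x\le\num n\leftrightarrow(x=\num0\vee\dots\vee x=\num n)$\\
\ax5 & $x\le\num n\vee\num n\le x$\\
\ax6 & $x\le\num n\vee\neg(x\le\num n)$
\end{tabular}
\end{center}

They prove that $\RR$ is essentially undecidable over a propositional logic $\LL_0$, which adds to lattice logic a weakening rule, an assertion rule and a De Morgan rule. Because of weakening, their theorem does not apply to the Lambek calculus, to linear logic or to the relevant logics. It also assumes the instances \ax6 of excluded middle, and it does not say which of its hypotheses are necessary.

We shall prove that the theory $\RR_*$ consisting of \ax2--\ax5 alone is essentially undecidable over the subsystem of $\LL_0$ given by
\begin{center}
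(MP),\quad (trans),\quad (assertion),\quad ($\wedge$elim),\quad ($\vee$intro),\quad ($\vee$elim)
\end{center}
(Theorem~\ref{t:main}). The same proof works if (assertion) is replaced by the tonicity rule for implication. It therefore covers every extension of the full non-associative Lambek calculus and of the positive relevant logic $\mathrm B^+$.

One would next hope to reach pure lattice logic and, following Cobham, to omit \ax5. We show that both are impossible. In fact, as long as ($\vee$intro) is kept, principles of $\LL_0$ and schemata of $\RR$ can be deleted without losing essential undecidability \emph{if and only if} none of those just listed is deleted (Theorem~\ref{t:exact}).

\begin{remark}
The necessity of \ax5 is the point at which the answer differs from the classical one, and it persists in affine logic (Theorem~\ref{t:cobham}). The role of contraction in the \emph{second} incompleteness theorem was studied by Beklemishev and Shamkanov (2016). Here it is the G\"odel--Rosser theorem that fails, for axioms which classically suffice for it.
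\end{remark}

Section~\ref{s:struct} adapts the structural argument for essential undecidability, Section~\ref{s:logic} introduces our logics, and Section~\ref{s:main} proves the positive result. Sections~\ref{s:weak} and~\ref{s:game} construct the decidable extensions, and Section~\ref{s:exact} puts the two halves together.

\section{The Structural Proof without Refutation}\label{s:struct}

We use the definitions of Badia et al (2020). Formulas are built from $\num0,S,=,\le,A,M$ by means of $\to,\wedge,\vee,\bot,\forall,\exists$. We write $\neg\f$ for $\f\to\bot$ and $\f\leftrightarrow\p$ for $(\f\to\p)\wedge(\p\to\f)$. A \emph{logic} is a consequence relation $\vdash$ and a \emph{theory} is a set of formulas. A theory is \emph{decidable} if its set of consequences is, and it \emph{strengthens} $T$ if it proves every member of $T$.

A \emph{$\Sigma_1$-formula} is a formula $\Exi x\p$ in which $\p$ has only bounded quantifiers. All that we shall use is that such formulas begin with $\exists$ and that $\Exi x\bot$ is one of them. A theory is \emph{consistent} if it proves no $\Sigma_1$-formula together with its negation. It is \emph{essentially undecidable} if it is consistent and no consistent theory strengthening it is decidable.

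The argument of Kleene (1950) asks for formulas that are provable on one recursively enumerable (r.e.) set and refutable on another. Without a deduction theorem it pays to ask for less.

\begin{definition}
A theory $T$ is \emph{weakly Rosser} if for all disjoint r.e.\ sets $U,V$ there is a recursive sequence of formulas $\rho_n$ such that
\begin{itemize}\itemsep0pt
\item if $n\in U$, then $T\vdash\rho_n$;
\item if $n\in V$, then $T\cup\{\rho_n\}$ is inconsistent.
\end{itemize}
\end{definition}

\begin{prop}\label{p:struct}
In any logic, a consistent weakly Rosser theory is essentially undecidable.
\end{prop}

\begin{proof}
Choose disjoint r.e.\ sets $U,V$ that no recursive set separates. If $T'$ is consistent and strengthens $T$, then $\{n\mid T'\vdash\rho_n\}$ contains $U$ and is disjoint from $V$. So $T'$ is undecidable.
\end{proof}

\section{Two weaker logics}\label{s:logic}

The logic $\LL_0$ is given by the following ten principles, where $\rul$ separates the premises of a rule from its conclusion. None of them says that $\bot$ implies everything.

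\begin{center}\small
\begin{tabular}{ll@{\qquad}ll}
(MP) & $\f,\ \f\to\p\rul\p$ & (identity) & $\f\to\f$\\
(trans) & $\f\to\p,\ \p\to\chi\rul\f\to\chi$ & (weakening) & $\f\rul\p\to\f$\\
(assertion) & $\f\rul(\f\to\p)\to\p$ & (morg) & $\neg\f\vee\neg\p\rul\neg(\f\wedge\p)$\\
($\wedge$elim) & $\f\wedge\p\to\f$ and $\f\wedge\p\to\p$ & ($\wedge$intro) & $\chi\to\f,\ \chi\to\p\rul\chi\to\f\wedge\p$\\
($\vee$intro) & $\f\to\f\vee\p$ and $\p\to\f\vee\p$\\
($\vee$elim) & $\f\to\chi,\ \p\to\chi\rul\f\vee\p\to\chi$
\end{tabular}
\end{center}

Let $\LL_a$ be the logic given by the left column. Let $\LL_t$ be the result of replacing (assertion) in $\LL_a$ by
\[
\text{(tone)}\qquad \f\to\p,\ \chi\to\theta\rul(\p\to\chi)\to(\f\to\theta).
\]

\begin{remark}
Both logics are contained in the full non-associative Lambek calculus, and hence in every substructural logic in the sense of Galatos et al (2007). The logic $\LL_t$ is also contained in $\mathrm B^+$ (see Routley et al (1982)), which lacks (assertion). In each case $\bot$ may be any propositional constant.
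\end{remark}

For a propositional system $\LL$, the first-order logic $\QL$ consists of all instances of the principles of $\LL$ together with the following. We assume the usual substitutability conditions, and that $x$ is not free in $\chi$.

\begin{center}\small
\begin{tabular}{ll@{\qquad}ll}
($\forall$ins) & $\All x\f(x)\to\f(t)$ & (id) & $x=x$\\
($\exists$intro) & $\f(t)\to\Exi x\f(x)$ & (com) & $x=y\to y=x$\\
($\forall$intro) & $\chi\to\p\rul\chi\to\All x\p$ & ($=$trans) & $x=y\to(y=z\to x=z)$\\
($\exists$elim) & $\p\to\chi\rul\Exi x\p\to\chi$ & ($=$term) & $x=y\to t(x)=t(y)$\\
(gen) & $\f\rul\All x\f$ & ($=$prin) & $x=y\to(\f(x)\to\f(y))$
\end{tabular}
\end{center}

\begin{remark}
This is the list of Badia et al (2020), except that they derive (gen). It is derivable over $\LL_a$ too. Given $\f$, take new variables $y,z$. From $y=z\to(\f\to\f)$, (assertion) and (trans) we get $y=z\to\f$. Then ($\forall$intro) and ($\exists$elim) give $\Exi z(y=z)\to\All x\f$, whose antecedent follows from (id) and ($\exists$intro). So listing (gen) does not affect our theorem on $\LL_a$, and it only strengthens our negative results.
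\end{remark}

To treat both logics at once, let $\tau$ be the sentence $\num0=\num0$ and put
\[
\Box\f:=\f\quad\text{in }\QL_a,\qquad\qquad \Box\f:=\tau\to\f\quad\text{in }\QL_t.
\]
For a given theory $T$, we write $\f\preceq\p$ for $T\vdash\f\to\p$. By (gen), ($\forall$ins) and (MP), we may substitute terms for free variables in theorems. Hence $T\vdash\tau$, and $\tau\preceq(\f\to\f)$ by ($=$prin). In particular $\preceq$ is reflexive as well as transitive.

\begin{lem}\label{l:box}
In $\QL_a$ and in $\QL_t$, the following hold for every theory $T$.
\begin{enumerate}\itemsep0pt
\item[(a)] If $\f\preceq\p$, then $\tau\preceq(\f\to\p)$.
\item[(b)] If $\tau\preceq\f$ and $\p\preceq\chi$, then $(\f\to\p)\preceq\Box\chi$.
\item[(c)] If $\p\preceq\chi$, then $\Box\p\preceq\Box\chi$. If $T\vdash\Box\f$, then $T\vdash\f$.
\item[(d)] If $\tau\preceq\f(\num k)$, then $(x=\num k)\preceq\Box\f(x)$.
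\item[(e)] $T$ is consistent iff $T\nvdash\bot$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\QL_a$, every theorem $\theta$ of $T$ satisfies $\tau\preceq(\theta\to\theta)\preceq\theta$ by (assertion), which gives (a). In (b) we have $T\vdash\f$, so $(\f\to\p)\preceq\p\preceq\chi$. Claim (c) is trivial.

In $\QL_t$, we have $\tau\preceq(\f\to\f)\preceq(\f\to\p)$ by (tone), which gives (a). Claim (b) and the first half of (c) are instances of (tone), and the second half of (c) follows by (MP).

In both logics, (com), ($=$prin) and (b) give (d):
\[
(x=\num k)\preceq(\num k=x)\preceq(\f(\num k)\to\f(x))\preceq\Box\f(x).
\]
For (e), an inconsistent theory proves $\bot$ by (MP). Conversely, $\neg\Exi x\bot$ is always provable by ($\exists$elim), and $\bot$ yields $\Exi x\bot$.
\end{proof}

\section{Main result}\label{s:main}

In this section the logic is $\QL_a$ or $\QL_t$, and $T$ is a theory containing \ax2--\ax4. The only use of ($\wedge$elim) is to separate the two halves of these axioms. We need a bounded quantifier that does not rely on excluded middle, and we take
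\[
[y\le t]\f:=\All y(y\le t\to\Box\f).
\]

\begin{lem}\label{l:bounded}\leavevmode
\begin{enumerate}\itemsep0pt
\item[(a)] If $mn=k$, then $\neg M(\num m,\num n,\num k)\preceq\Box\bot$. Otherwise $\tau\preceq\neg M(\num m,\num n,\num k)$.
\item[(b)] If $\tau\preceq\f(\num k)$ for all $k\le n$, then $(y\le\num n)\preceq\Box\f(y)$ and $\tau\preceq[y\le\num n]\f(y)$.
\item[(c)] If $\f(\num k)\preceq\chi$ for some $k\le n$, then $[y\le\num n]\f(y)\preceq\Box\Box\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\tau\preceq(\num k=\num k)$ by ($=$term).

(a) If $mn=k$, then $\tau\preceq M(\num m,\num n,\num k)$ by \ax2, and Lemma~\ref{l:box}(b) applies. Otherwise $M(\num m,\num n,\num k)\preceq\bot$ by \ax2 and \ax3, and Lemma~\ref{l:box}(a) applies.

(b) The first claim follows from Lemma~\ref{l:box}(d), ($\vee$elim) and \ax4. The second follows from the first by Lemma~\ref{l:box}(a) and ($\forall$intro).

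(c) We have $\tau\preceq(\num k\le\num n)$ by ($\vee$intro) and \ax4, and $\Box\f(\num k)\preceq\Box\chi$ by Lemma~\ref{l:box}(c). Now use ($\forall$ins) and Lemma~\ref{l:box}(b).
\end{proof}

The next lemma removes addition. It uses the definition of addition from successor and multiplication due to J.~Robinson (1949); compare Jones and Shepherdson (1983). By $\mathbb N$ we denote the standard model, read classically.

\begin{lem}\label{l:dioph}
For each r.e.\ set $U$ there are formulas $\alpha_1,\dots,\alpha_p$ of the form $M(t_1,t_2,t_3)$, in variables $x,y_1,\dots,y_q$, such that $n\in U$ iff\/ $\mathbb N\models\Exi{\vec y}\bigwedge_i\alpha_i(\num n,\vec y)$.
\end{lem}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem (see Davis (1973)), there are polynomials $g,h$ with natural coefficients such that $n\in U$ iff $g(n,\vec z)=h(n,\vec z)$ has a solution in $\mathbb N$. Introducing variables for subterms, we get a system of equations in which $+$ occurs only in equations $a+b=c$ between variables. Replace each of these by
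\[
S(Sa\cdot Sc)\cdot S(b\cdot Sc)=S\bigl(Sc\cdot Sc\cdot S(Sa\cdot b)\bigr).
\]
This is equivalent to $a+b=c$, since the two sides differ by $(c+1)(a+b-c)$. Finally, introduce a variable for each product, define it using $M$, and write each remaining equation $t_1=t_2$ as $M(\num1,t_1,t_2)$.
\end{proof}

Fix disjoint r.e.\ sets $U$ and $V$. Represent them as in Lemma~\ref{l:dioph} by formulas $\alpha_i$ and $\beta_j$, adding idle variables so that $q$ is the same for both. Put
\[
\alpha^*(x,v):=\Box[y_1\le v]\cdots[y_q\le v](\neg\alpha_1\vee\dots\vee\neg\alpha_p),
\qquad\mathsf f:=\Box^{2q+2}\bot,
\]
and define $\beta^*$ in the same way. Thus $\alpha^*(x,v)$ says that there is no witness to $x\in U$ up to $v$.

\begin{lem}\label{l:star}
If $n\notin U$, then $(v\le\num m)\preceq\alpha^*(\num n,v)$ for every $m$. If $n\in U$, then $\alpha^*(\num n,\num a)\preceq\mathsf f$ for some $a$. The same holds for $V$ and $\beta^*$.
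\end{lem}

\begin{proof}
Let $n\notin U$. Whatever numerals we substitute for $\vec y$, some $\alpha_i$ is false, so $\tau\preceq\bigvee_i\neg\alpha_i$ by Lemma~\ref{l:bounded}(a) and ($\vee$intro). Applying Lemma~\ref{l:bounded}(b) $q$ times, we obtain
\[
\tau\preceq[y_1\le\num k]\cdots[y_q\le\num k]\textstyle\bigvee_i\neg\alpha_i(\num n,\vec y)\qquad\text{for every }k.
\]
The first half of Lemma~\ref{l:bounded}(b) now gives the claim.

Let $n\in U$, and let $a$ bound a tuple of witnesses. For this tuple, $\bigvee_i\neg\alpha_i\preceq\Box\bot$ by Lemma~\ref{l:bounded}(a) and ($\vee$elim). Apply Lemma~\ref{l:bounded}(c) $q$ times and Lemma~\ref{l:box}(c) once.
\end{proof}

The usual Rosser formula requires us to conjoin the hypothesis $\num b\le v$ with the theorem that $b$ is a witness, and this step uses weakening. We avoid it by placing the comparison of witnesses in the antecedent of an implication:
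\[
\rho(x):=\All u\Bigl(\All v\bigl(\alpha^*(x,v)\vee u\le v\bigr)\ \to\ \beta^*(x,u)\vee\mathsf f\Bigr).
\]

\begin{lem}\label{l:rosser}
If $n\in U$, then $\RR_*\vdash\rho(\num n)$. If $n\in V$, then $\RR_*\cup\{\rho(\num n)\}\vdash\bot$, and in $\QL_a$ even $\RR_*\vdash\neg\rho(\num n)$.
\end{lem}

\begin{proof}
Let $n\in U$, so that $n\notin V$. Lemma~\ref{l:star} gives an $a$ with $\alpha^*(\num n,\num a)\preceq\mathsf f$, and it gives $(u\le\num a)\preceq\beta^*(\num n,u)$. Hence
\[
\All v\bigl(\alpha^*(\num n,v)\vee u\le v\bigr)\ \preceq\ \alpha^*(\num n,\num a)\vee u\le\num a\ \preceq\ \beta^*(\num n,u)\vee\mathsf f,
\]
and (gen) yields $\rho(\num n)$.

Let $n\in V$, so that $n\notin U$. Now there is a $b$ with $\beta^*(\num n,\num b)\preceq\mathsf f$, and $(v\le\num b)\preceq\alpha^*(\num n,v)$. Write $\gamma$ for $\All v(\alpha^*(\num n,v)\vee\num b\le v)$. Then $\RR_*$ proves:
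\begin{enumerate}\itemsep0pt
\item[(1)] $v\le\num b\vee\num b\le v\to\alpha^*(\num n,v)\vee\num b\le v$ \hfill ($\vee$intro), (trans), ($\vee$elim)
\item[(2)] $\gamma$ \hfill (1), \ax5, (MP), (gen)
\item[(3)] $\rho(\num n)\to(\gamma\to\beta^*(\num n,\num b)\vee\mathsf f)$ \hfill ($\forall$ins)
\item[(4)] $\beta^*(\num n,\num b)\vee\mathsf f\to\mathsf f$ \hfill ($\vee$elim)
\end{enumerate}
From $\rho(\num n)$ and (2)--(4) we get $\mathsf f$ by (MP), and then $\bot$ by Lemma~\ref{l:box}(c). In $\QL_a$ the formula $\mathsf f$ is $\bot$, and (assertion) applied to (2) combines with (3) and (4) to give $\neg\rho(\num n)$.
\end{proof}

All consequences of $\RR$ are true in $\mathbb N$, so $\RR$ and its subtheories are consistent. By Lemmas~\ref{l:rosser} and~\ref{l:box}(e), $\RR_*$ is weakly Rosser. The derivations which show this remain available in stronger theories and logics. Proposition~\ref{p:struct} therefore gives the following.

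\begin{thm}\label{t:main}
The theory $\RR_*$ is essentially undecidable in $\QL_a$ and in $\QL_t$.
\end{thm}

\begin{cor}\label{c:main}
In any logic containing $\QL_a$ or $\QL_t$, every consistent theory that proves \ax2--\ax5 is essentially undecidable.
\end{cor}

\section{Logics and theories that are too weak}\label{s:weak}

Call a set of formulas a \emph{counterexample for $(\LL,T)$} if it contains $T$, is closed under consequence in $\QL$, and is consistent and decidable. It then shows that $T$ is not essentially undecidable in $\QL$, and it remains a counterexample when $\LL$ or $T$ is weakened. Note that a closed set which obeys (MP) and omits $\bot$ is consistent.

We use the decidability of the classical theories of $(\mathbb N,+)$ (Presburger (1929)) and of the ordered field of reals (Tarski (1951)). The first proposition records familiar classical examples.

\begin{prop}\label{p:axioms}
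If $T$ is $\RR$ without one of \ax2, \ax3, \ax4, then there is a counterexample for $(\LL_0,T)$.
\end{prop}

\begin{proof}
Take the formulas classically valid in, respectively: $\mathbb N$ with $M$ reinterpreted as empty; the one-element structure in which all relations hold; the ordered field of reals with $S(a)=a+1$.
\end{proof}

\begin{prop}\label{p:easy}
If $\LL$ is $\LL_0$ without one of \textup{(MP)}, \textup{($\wedge$elim)}, \textup{($\vee$elim)}, then there is a counterexample for $(\LL,\RR)$.
\end{prop}

\begin{proof}
(MP): Take all formulas that do not begin with $\exists$. No axiom begins with $\exists$, and neither does the conclusion of any remaining rule.

($\wedge$elim): Use the truth values $0,\frac12,1$, with $a\to b=\min(1,1-a+b)$ and $\bot=0$. Interpret $\vee$ and $\exists$ by maximum and $\forall$ by minimum. Let $a\wedge b$ be $0$ if $a=0$ or $b=0$, and $1$ otherwise. On the domain $\mathbb N$, give $M$ the constant value $\frac12$ and the other symbols their standard meaning. Take the formulas whose value is always $1$.

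Since $a\to b=1$ iff $a\le b$, and $1\to b=b$, the principles not involving $\wedge$ hold. The rule ($\wedge$intro) holds because $a\wedge b\ge\min(a,b)$. The rule (morg) holds because its premise forces $a=0$ or $b=0$. Both implications in \ax2 have value at least $\frac12$, so their conjunction has value $1$. The other axioms are evaluated classically. The assignments giving a formula a given value are effectively definable in $(\mathbb N,+)$, so the set is decidable.

($\vee$elim): Use the field of reals, but let $a\le b$ mean that $a=0$ or $b\ne0$. Evaluate formulas classically, except that a disjunction built from equations by $\vee$ alone is always true. This preserves ($\vee$intro) and ($=$prin), and it does not affect (morg). Both sides of \ax4 are true for $n\ge1$, and both express $x=0$ for $n=0$. The other axioms and rules are immediate. The set of valid formulas is decidable by Tarski's theorem.
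\end{proof}

In the next construction equality is blurred, so that a finite disjunction of equations can hold on a whole interval of reals. To separate (assertion) from (trans) we give a formula one value as an antecedent and another as a consequent, an idea familiar from the semantics of cut-free proofs (Sch\"utte (1960)).

\begin{prop}\label{p:reals}
If $\LL$ is $\LL_0$ without \textup{(assertion)} or without \textup{(trans)}, then there is a counterexample for $(\LL,\RR)$.
\end{prop}

\begin{proof}
The truth values form the four-element Boolean algebra $\{0,\mathsf l,\mathsf r,1\}$. The domain is the set of non-negative reals, with $S(a)=a+1$. We evaluate sentences with parameters, identifying closed terms with their values. For real $d$ put
\[
e(d)=\begin{cases}1&\text{if }d=0,\\ \mathsf l&\text{if }0<|d|<1,\\ \mathsf r&\text{if }1<|d|<2,\\ 0&\text{otherwise.}\end{cases}
\]
The values of $a=b$, $A(a,b,c)$, $M(a,b,c)$ and $\bot$ are $e(a-b)$, $e(a+b-c)$, $e(ab-c)$ and $0$. The value of $a\le0$ is $e(a)$, and that of $a\le1$ is $e(a)\vee e(a-1)$. For $b\notin\{0,1\}$, the value of $a\le b$ is $1$ if $a<b+1$, is $\mathsf r$ if $b+1<a<b+2$, and is $0$ otherwise. For every natural number $n$ we then have
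\begin{equation}\label{e:join}
\val{a\le n}=e(a)\vee e(a-1)\vee\dots\vee e(a-n).
\end{equation}
The only case needing comment is that of $n\ge2$ and $j<a<j+1$ with $j\in\{0,\dots,n\}$. There $e(a-j)=\mathsf l$, and $e(a-k)=\mathsf r$ for $k=j-1$ if $j\ge1$, or for $k=2$ if $j=0$.

The \emph{list} of a sentence is the sequence of the closed arguments of its atomic subformulas, from left to right. If the lists of $\f$ and $\p$ have equal length but are different, let $\delta(\f,\p)=e(a-b)$, where $a,b$ are the first entries at which they differ. Otherwise let $\delta(\f,\p)=0$. In either case $\delta(\f,\p)\ne1$.

We define values $\val\f^-$ and $\val\f^+$ in two variants, I and II. For atomic sentences and $\bot$ both values are as above. Further:
\begin{itemize}\itemsep0pt
\item $\val{\f\wedge\p}^\pm=\val\f^\pm\wedge\val\p^\pm$ and $\val{\All x\f}^\pm=\bigwedge_a\val{\f(a)}^\pm$.
\item $\val{\f\vee\p}^\pm=\val\f^-\vee\val\p^-$ and $\val{\Exi x\f}^\pm=\bigvee_a\val{\f(a)}^-$.
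\item Both values of $\f\to\bot$ are the complement of $\val\f^-$.
\item Suppose $\p$ is not $\bot$. If $\val\f^-\le\val\p^+$, both values of $\f\to\p$ are $1$. Otherwise $\val{\f\to\p}^+=\delta(\f,\p)$, while $\val{\f\to\p}^-$ is $\delta(\f,\p)$ in variant I and $0$ in variant II.
\end{itemize}
By induction, $\val\f^-\le\val\f^+$, and if either value is $1$ then both are. In that case call $\f$ \emph{true}. For all $\f$ and $\p$,
\begin{equation}\label{e:imp}
\f\to\p\text{ is true}\quad\text{iff}\quad\val\f^-\le\val\p^+.
\end{equation}
Let $W$ be the set of formulas true under all assignments. It omits $\bot$. By recursion on a formula we can compute definitions, in the real field, of the sets of assignments on which it takes each pair of values. So $W$ is decidable.

From \eqref{e:imp} and the clauses above we read off (identity), (MP), (weakening), and the principles for $\wedge$, $\vee$ and the quantifiers. If $\neg\f\vee\neg\p$ is true, then $\val\f^-\wedge\val\p^-=0$, which gives (morg). The axioms (id), (com) and ($=$term) are clear. An instance of ($=$prin) or ($=$trans) has the form $a=b\to(\f\to\p)$. Here either $\f$ and $\p$ are the same sentence, or their lists differ and all the differences are $\pm(a-b)$. So either $\f\to\p$ is true or $\val{\f\to\p}^+=e(a-b)$, and the instance is true.

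The schemata \ax1--\ax3 and \ax6 are immediate, and \ax4 is \eqref{e:join}. If $a$ is an integer, then \ax5 holds at $a$ by \eqref{e:join}. If it is not, then either $n<a+1$ and $n\le a$ is true, or $n\ge a+1>1$ and $a\le n$ is true.

In variant I the two values always coincide, so \eqref{e:imp} gives (trans). In variant II, suppose that $\f$ is true. If $\p$ is true, then $\val\p^+=1$, and if it is not, then $\val{\f\to\p}^-=0$. Either way $(\f\to\p)\to\p$ is true, so (assertion) holds.
\end{proof}

\section{Cobham's theorem fails without contraction}\label{s:game}

It remains to treat \ax5, and we do so for a logic much stronger than $\LL_0$. Call a classical tautology in $\to$ and $\bot$ \emph{linear} if each variable has at most one positive and at most one negative occurrence in it. Let $\mathrm{Aff}$ be $\LL_0$ together with all instances of linear tautologies and the axioms
\begin{equation}\label{e:add}
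(\chi\to\f)\wedge(\chi\to\p)\to(\chi\to\f\wedge\p),\qquad
(\f\to\chi)\wedge(\p\to\chi)\to(\f\vee\p\to\chi).
\end{equation}
This affine logic has exchange, weakening, ex falso and double negation elimination. It contains $\LL_t$ and also $\mathrm{SL}_w$, the stronger logic of Badia et al (2020). Let $\RR_0$ be $\RR$ without \ax5.

We construct a counterexample for $(\mathrm{Aff},\RR_0)$ by means of a game. The treatment of the connectives comes from the game semantics of Blass (1992) and Japaridze (2009), and the value $|\f|$ below is modelled on Japaridze's elementarization. What we add is that terms and atomic sentences have owners. A player can pass off a constant of their own as a very large number, vouching for facts about it as the need arises. This makes large numerals dispensable, and decidability follows.

\subsection*{The game}

Add a countably infinite set $C$ of constants. Until the end of this section a \emph{term} is a closed term $S^k\num0$ or $S^kc$ with $c\in C$, and an \emph{atom} is an atomic sentence other than $\bot$.
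\begin{itemize}\itemsep0pt
\item An atom is \emph{true} if it has the form $t=t$, or if its arguments are numerals and it holds in $\mathbb N$.
\item An atom is \emph{open} if it is $t_1\le t_2$ where $t_2$ is not a numeral, or if it is $A(t_1,t_2,t_3)$ or $M(t_1,t_2,t_3)$ where $t_1,t_2$ are not both numerals.
\end{itemize}
An \emph{item} is a term, a true atom or an open atom. For $X\subseteq C$, let $[X]$ consist of all true atoms, together with the terms and open atoms that contain no constant from $C\setminus X$. In particular $[X]$ contains all numerals.

A \emph{component} of a sentence is an occurrence of a subformula, other than an implication or $\bot$, that lies in the scope of no symbol except $\to$. It is \emph{positive} if it lies within an even number of antecedents, and \emph{negative} otherwise. There are two players, $\PP$ and $\OO$. Components that are atoms, disjunctions or existential sentences belong to $\PP$ when positive and to $\OO$ when negative. Conjunctions and universal sentences belong to $\OO$ when positive and to $\PP$ when negative.

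A \emph{position} is a pair $(K,\f)$, where $\f$ is a sentence and $K$ is a set of items, called \emph{public}, whose terms are closed under $S$. A \emph{move} of a player changes one of that player's components in one of these ways:
\begin{itemize}\itemsep0pt
\item $\p_0\wedge\p_1$ or $\p_0\vee\p_1$ is replaced by $\p_0$ or by $\p_1$.
\item $\All x\p(x)$ or $\Exi x\p(x)$ is replaced by $\p(t)$. This move \emph{uses} the term $t$ and makes $t,St,SSt,\dots$ public.
\item An atom is replaced by $\bot\to\bot$. This move \emph{uses} the atom and makes it public.
\end{itemize}
Let $X\subseteq C$ be infinite and coinfinite. In the game $G_X$, player $\PP$ owns $X$ and may use only items in $K\cup[X]$. Player $\OO$ owns $C\setminus X$ and may use only items in $K\cup[C\setminus X]$. Moves obeying this restriction are \emph{legal}.

Let $|\f|$ be the classical value of $\f$ when components that are conjunctions or universal sentences count as $1$ and all other components count as $0$. It is $\PP$'s turn if $|\f|=0$, and $\OO$'s turn if $|\f|=1$. The player whose turn it is must make a legal move, and loses if there is none.

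The \emph{size} of a sentence is the number of occurrences in it of predicate symbols, $\wedge$, $\vee$ and quantifiers. Every move reduces the size. So at each position exactly one player has a winning strategy, and we say that this player \emph{wins} the position. In proofs it is convenient to consider legal moves made out of turn as well.

\begin{lem}\label{l:turn}
If a player $\ZZ$ wins a position, then $\ZZ$ still wins after any legal move of the adversary, in turn or not. Consequently, if some legal move of $\ZZ$, in turn or not, leads to a position that $\ZZ$ wins, then $\ZZ$ wins the original position.
\end{lem}

\begin{proof}
We use induction on size. Let $\ZZ$ win $p$, and let the adversary move to $q$. If it was the adversary's turn, there is nothing to prove. Suppose it was $\ZZ$'s turn. A move of $\PP$ never lowers $|\f|$ and a move of $\OO$ never raises it, so it is also $\ZZ$'s turn at $q$. Let $\ZZ$'s winning move at $p$ lead to $p'$. The two moves concern different components, and $K$ only grows. Hence they can be made in either order, with the same result $q'$. By the induction hypothesis for $p'$, $\ZZ$ wins $q'$, and therefore $q$. The second claim is the first one applied to the other player.
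\end{proof}

For a tuple $\vec t$ of terms, let $\langle\vec t\,\rangle$ be the set of all $S^kt_i$. A formula $\f(\vec x)$ of the original language is \emph{valid} if $\PP$ wins $(\langle\vec t\,\rangle,\f(\vec t\,))$ in $G_X$ for all $\vec t$ from $[C\setminus X]$. Equivalently, $\PP$ wins $(\emptyset,\All{\vec x}\f)$.

Renaming constants shows that validity does not depend on $X$. Nor is it affected by idle variables in $\vec x$. Indeed, such variables can be replaced by $\num0$, and making public some items that $\OO$ may use anyway cannot harm $\PP$. Let $W$ be the set of valid formulas.

\subsection*{Soundness}

\begin{lem}\label{l:mp}
$W$ is closed under \textup{(MP)}.
\end{lem}

\begin{proof}
Suppose that $\f$ and $\f\to\p$ are valid and $\p$ is not. Split $C$ into infinite sets $X_1,X_2,X_3$. For suitable $\vec t$ from $[X_3]$, and with $K_1=K_2=K_3=\langle\vec t\,\rangle$, each of the following three players has a winning strategy:
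\begin{center}
\begin{tabular}{llll}
player 1: & $\PP$ & in $G_{X_1}$ & at $(K_1,\f(\vec t\,))$,\\
player 2: & $\PP$ & in $G_{X_2}$ & at $(K_2,\f(\vec t\,)\to\p(\vec t\,))$,\\
player 3: & $\OO$ & in $G_{X_1\cup X_2}$ & at $(K_3,\p(\vec t\,))$.
\end{tabular}
\end{center}
Player $i$ owns $X_i$. Consider all triples of positions $(K_1,\gamma)$, $(K_2,\gamma\to\eta)$, $(K_3,\eta)$ which are won by the respective players and satisfy
\begin{equation}\label{e:inv}
K_i\subseteq K_j\cup[C\setminus X_j]\qquad\text{for all }i\ne j.
\end{equation}
We have just exhibited one. Choose one in which $\gamma\to\eta$ has least size.

We cannot have $|\gamma|=|\gamma\to\eta|=1$ and $|\eta|=0$. So it is the turn of some player $i$, who has a winning move inside $\gamma$ or $\eta$. That sentence is shared with exactly one other player $j$, in whose game the corresponding component belongs to the adversary. Any item used lies in $K_i\cup[X_i]$. By \eqref{e:inv}, it therefore lies in $K_h\cup[C\setminus X_h]$ for both $h\ne i$, as do its successors if it is a term.

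Thus the same move is legal for the adversary of $j$, and making it in both games preserves \eqref{e:inv}. By Lemma~\ref{l:turn} all three players still win. This contradicts minimality.
\end{proof}

\begin{lem}\label{l:strat}
$\PP$ wins $(K,\theta)$ in each of the following cases.
\begin{enumerate}\itemsep0pt
\item[(a)] $\theta$ is an instance of a linear tautology.
\item[(b)] $\theta$ is $\gamma_1\to(\dots\to(\gamma_k\to\gamma_{k+1})\dots)$, some $\gamma_i$ is a component belonging to $\OO$, and $\PP$ wins after every legal move of\/ $\OO$ on that component.
\item[(c)] $\theta$ contains no quantifiers and no open atoms, and it is \emph{correct}: it has classical value $1$ when exactly the true atoms are given value $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part is proved by induction on size.

(a) We have $|\theta|=1$, so $\OO$ must move, inside the sentence substituted for some variable. If the variable has a second occurrence, it is of opposite polarity and $\PP$ can repeat the move there, since any item used is now public. The result is a smaller instance of the same tautology, and Lemma~\ref{l:turn} applies.

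(b) Again $|\theta|=1$. If $\OO$ moves on $\gamma_i$, we are done. A move of $\OO$ elsewhere does not change the set of items that $\OO$ may use, and it commutes with the moves on $\gamma_i$. So by Lemma~\ref{l:turn} it preserves the hypothesis.

(c) Moves of $\OO$ preserve correctness. Suppose $|\theta|=0$. In $|\theta|$ the components of $\OO$ already have the values most favourable to the truth of $\theta$. Hence some component of $\PP$ has a classical value different from the one it has in $|\theta|$. It is a true atom, a disjunction with a correct disjunct, or a conjunction with an incorrect conjunct. In each case $\PP$ has a legal move that preserves correctness.
\end{proof}

\begin{lem}\label{l:sound}
$W$ contains $\RR_0$ and $x=y\vee\neg(x=y)$, and it is closed under consequence in $\mathrm{QAff}$.
\end{lem}

\begin{proof}
Instances of linear tautologies are valid by Lemma~\ref{l:strat}(a). With Lemma~\ref{l:mp}, they give (identity), (weakening), (assertion), (trans) and (tone).

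In ($\wedge$elim), ($\vee$intro), ($\forall$ins) and ($\exists$intro), one legal move of $\PP$ produces a sentence $\gamma\to\gamma$; any term needed is a numeral or is public. The rules ($\wedge$intro), ($\vee$elim), ($\forall$intro) and ($\exists$elim) preserve validity by Lemma~\ref{l:strat}(b), and (gen) does so by definition. Lemma~\ref{l:strat}(b) also gives \eqref{e:add}: after $\OO$ has moved on $\f\wedge\p$ or $\f\vee\p$, player $\PP$ selects the matching conjunct of the antecedent. The rule (morg) follows from ($\wedge$elim), (tone), ($\vee$elim) and (MP).

Consider an instance $t=t'\to(\f(t)\to\f(t'))$ of ($=$prin). If $t$ and $t'$ are the same term, Lemma~\ref{l:strat}(a) applies. Otherwise the atom $t=t'$ is not an item and can never be removed. It is then always $\OO$'s turn, so $\OO$ loses.

Lemma~\ref{l:strat}(c) covers all closed instances of the remaining equality axioms, of $x=y\vee\neg(x=y)$, and of the axioms of $\RR_0$.
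\end{proof}

\subsection*{Decidability}

\begin{lem}\label{l:dec}
$W$ is decidable.
\end{lem}

\begin{proof}
We must decide who wins $(\emptyset,\sigma)$ for a sentence $\sigma$ of the original language. Let $\ell$ be the size of $\sigma$, and let $s$ be the number of occurrences of $S$ in it. Put
\[
F_0(N)=(N+s+2)^2,\qquad F_{r+1}(N)=F_r(F_r(N)).
\]
These functions are increasing and $F_r(N)\ge F_0(N)>N$. The \emph{bounded game} on $\sigma$ has one extra restriction: the $i$th move may use a numeral $\num k$ only if $k\le F_{\ell-i}(N)$. Here $N$ is the largest number whose numeral has been used so far, or $0$ if there is none. If $N'$ is the value of $N$ after the $i$th move, then $N'\le F_{\ell-i}(N)$, and so
\begin{equation}\label{e:gap}
F_{\ell-i}(N')\le F_{\ell-i+1}(N).
\end{equation}

\smallskip\noindent
\textbf{Claim 1.} \emph{The winner $\ZZ$ of the original game also wins the bounded game.}

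Since $\ZZ$ owns infinitely many constants, we may suppose, by renaming, that in the bounded game $\ZZ$ owns one more constant $c\notin C$. Let $\pi$ replace $c$ by $\num0$. Player $\ZZ$ runs an auxiliary play of the original game and follows a winning strategy there. Its sentences and used items will be the $\pi$-images of those in the bounded play. In particular, it is always the same player's turn in both plays.

The adversary's moves are transferred to the auxiliary play by $\pi$. The moves of the strategy are made on the corresponding components of the bounded play, with one change: if the $i$th move uses a numeral $\num k$ with $k>F_{\ell-i}(N)$, then $\ZZ$ uses $S^kc$ instead. We must check that all these moves are legal.

For moves using terms this is clear, because a term with a constant from $C$ is public in one play iff it is public in the other. The adversary can use $S^kc$ only after some $S^jc$ with $j\le k$ has been used. By \eqref{e:gap} and induction, after $i$ moves every term $S^kc$ used so far has $k>F_{\ell-i}(N)$, for the current $N$. Consequently, among the arguments of the atoms that have appeared so far,
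\begin{equation}\label{e:sep}
\text{numerals are at most }N+s,\quad\text{and terms }S^kc\text{ have }k>(N+s+2)^2.
\end{equation}
So $\pi$ is injective on these arguments and atoms.

Suppose the adversary uses an atom $\alpha$. If $\alpha$ is public or true, so is $\pi\alpha$. Otherwise the adversary owns all its constants, and $\pi\alpha=\alpha$. So the transferred move is legal.

Suppose the strategy uses $\pi\alpha$, where $\alpha$ is the corresponding atom of the bounded play. There are three cases.
\begin{itemize}\itemsep0pt
\item If $\pi\alpha$ is public, then so is $\alpha$, by injectivity.
\item If $\pi\alpha$ is open and $\ZZ$ owns its constants, then the same holds for $\alpha$.
\item Let $\pi\alpha$ be true. If $\alpha$ is an equation, it is true by injectivity. If $\alpha$ does not contain $c$, it equals $\pi\alpha$. Otherwise $c$ is the only new constant in $\alpha$, and it suffices to see that $\alpha$ is open. If it were not, it would be $S^kc\le\num n$, $A(\num m,\num n,S^kc)$ or $M(\num m,\num n,S^kc)$. By \eqref{e:sep}, $\pi\alpha$ would then be false.
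\end{itemize}
Thus $\ZZ$ always has a legal move when required, which proves Claim~1.

\smallskip\noindent
\textbf{Claim 2.} \emph{The winner of the bounded game is computable from $\sigma$.}

By \eqref{e:gap}, all numerals used are at most $F_\ell(0)$. Write $C=\{c_1,c_2,\dots\}$, and let $X$ consist of the constants with odd index. Code $\num k$ by $(0,k)$ and $S^kc_j$ by $(j,k)$.

Apart from the choice of terms, there are only finitely many sequences of moves, and whose turn it is does not depend on the terms. Along each such sequence, the legality of a move is effectively expressible in $(\mathbb N,+)$ from the codes of the terms used. Indeed, it involves only comparisons of codes, the parity of indices, and the operations $+$, $\cdot$ and $F_r$ on numbers up to $F_\ell(0)+s$. The last two can be given by finite tables.

Now write $\exists$ or $\vee$ for the choices of $\PP$, and $\forall$ or $\wedge$ for those of $\OO$, restricted in each case to legal moves. We obtain a sentence of Presburger arithmetic which says that $\PP$ wins. This proves Claim~2, and with it the lemma.
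\end{proof}

\begin{thm}\label{t:cobham}
In $\mathrm{QAff}$ there is a consistent decidable theory which contains $\RR_0$ and $x=y\vee\neg(x=y)$, and which proves $\sigma$ or $\neg\sigma$ for every sentence $\sigma$. In particular, $\RR_0$ is not essentially undecidable in any logic contained in $\mathrm{QAff}$.
\end{thm}

\begin{proof}
Take $W$. It omits $\bot$, since at $(\emptyset,\bot)$ it is $\PP$'s turn and there is no move. By Lemmas~\ref{l:sound} and~\ref{l:dec}, $W$ is a counterexample for $(\mathrm{Aff},\RR_0)$. The game $G_X$ on $\neg\sigma$ is the game $G_{C\setminus X}$ on $\sigma$ with the players exchanged, so one of $\sigma$ and $\neg\sigma$ is valid.
\end{proof}

\section{The exact threshold}\label{s:exact}

\begin{thm}\label{t:exact}
Let $\LL$ be given by a subset of the ten principles of\/ $\LL_0$ that includes \textup{($\vee$intro)}, and let $T$ be given by a subset of the six schemata of $\RR$. Then $T$ is essentially undecidable in $\QL$ if and only if
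\begin{itemize}\itemsep0pt
\item the principles include \textup{(MP)}, \textup{(trans)}, \textup{(assertion)}, \textup{($\wedge$elim)} and \textup{($\vee$elim)}, and
\item the schemata include \ax2, \ax3, \ax4 and \ax5.
\end{itemize}
\end{thm}

\begin{proof}
The conditions are sufficient by Corollary~\ref{c:main}, since $T$ is consistent. If one of the five principles is missing, Proposition~\ref{p:easy} or~\ref{p:reals} provides a counterexample. If one of the four schemata is missing, Proposition~\ref{p:axioms} or Theorem~\ref{t:cobham} does.
\end{proof}

Finally, we show that distributivity is enough to restore Cobham's theorem. This applies, for instance, to H\'ajek's BL. The proof adapts the classical device of requiring the numbers below a witness to be closed under successor up to that witness (see Kurahashi and Visser (2023)).

\begin{prop}
Let $\LL$ be $\LL_0$ with the axiom $\f\wedge(\p\vee\chi)\to(\f\wedge\p)\vee(\f\wedge\chi)$. Then $\RR_0$ is essentially undecidable in $\QL$.
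\end{prop}

\begin{proof}
Lemmas~\ref{l:bounded} and~\ref{l:star} did not use \ax5. We apply them with $\Box\f=\f$ and $\mathsf f=\bot$. Put
\begin{align*}
\varepsilon(u)&:=\Exi v\bigl(v\le u\wedge\neg(v\le u)\bigr),\\
\theta_n(u)&:=\num0\le u\wedge\All v\bigl(\neg(v\le u)\vee(\alpha^*(\num n,v)\wedge(u=v\vee Sv\le u))\bigr),\\
\chi_n(u)&:=\beta^*(\num n,u)\vee\varepsilon(u)\vee\bot,
\end{align*}
and let $\rho_n$ be $\All u(\theta_n(u)\to\chi_n(u))$.

Let $n\in U$ and $\alpha^*(\num n,\num a)\preceq\bot$. Write $\gamma_k$ for $\theta_n(u)\wedge\num k\le u$. By ($\forall$ins) and distributivity,
\[
\gamma_a\preceq\varepsilon(u)\vee\bot\qquad\text{and}\qquad\gamma_k\preceq\varepsilon(u)\vee u=\num k\vee\gamma_{k+1}.
\]
Since $(u=\num k)\preceq(u\le\num k)\preceq\beta^*(\num n,u)$, downward induction gives $\theta_n(u)\preceq\gamma_0\preceq\chi_n(u)$. So $\rho_n$ is provable.

Let $n\in V$ and $\beta^*(\num n,\num b)\preceq\bot$. The formulas $\alpha^*(\num n,v)\wedge(\num b=v\vee Sv\le\num b)$ and $\neg\neg(v\le\num b)$ are provable at each of $v=\num0,\dots,\num b$. By Lemma~\ref{l:bounded}(b), both are implied by $v\le\num b$. With \ax6, the first implication yields $\theta_n(\num b)$. The second yields $\neg(v\le\num b)\vee\neg\neg(v\le\num b)$, whence $\varepsilon(\num b)\preceq\bot$ by (morg) and ($\exists$elim). So $\chi_n(\num b)\preceq\bot$, and adding $\rho_n$ produces $\bot$. As $\RR_0$ is consistent, Proposition~\ref{p:struct} applies.
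\end{proof}

\section{Concluding remarks}

Essential undecidability needs neither weakening nor excluded middle. With the equality axioms of Section~\ref{s:logic} and negation defined by $\bot$, it holds throughout the substructural and relevant logics. On the other hand, lattice logic is not enough even with (weakening) and (morg), and in affine logic the classically dispensable schema \ax5 cannot be omitted.

Two limits of our results should be noted. Our separating formulas are not $\Sigma_1$-formulas in the syntactic sense of Badia et al (2020), and we do not claim their $\Sigma_1$-completeness theorem for $\RR_*$. Also, Theorem~\ref{t:exact} keeps ($\vee$intro) fixed. Our counterexamples show that the other five principles and the four schemata remain necessary without it, but we have not determined whether ($\vee$intro) itself can be deleted.

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt\parsep0pt}\small
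\item Badia, G., Cintula, P., H\'ajek, P., \& Tedder, A. (2020). How much propositional logic suffices for Rosser's essential undecidability theorem? arXiv:2006.12275.
\item Beklemishev, L., \& Shamkanov, D. (2016). Some abstract versions of G\"odel's second incompleteness theorem based on non-classical logics. arXiv:1602.05728.
\item Blass, A. (1992). A game semantics for linear logic. \emph{Annals of Pure and Applied Logic} 56, 183--220.
\item Davis, M. (1973). Hilbert's tenth problem is unsolvable. \emph{American Mathematical Monthly} 80, 233--269.
\item Galatos, N., Jipsen, P., Kowalski, T., \& Ono, H. (2007). \emph{Residuated Lattices: An Algebraic Glimpse at Substructural Logics}. Elsevier.
\item H\'ajek, P. (2007). Mathematical fuzzy logic and natural numbers. \emph{Fundamenta Informaticae} 81, 155--163.
\item Japaridze, G. (2009). In the beginning was game semantics. In \emph{Games: Unifying Logic, Language, and Philosophy}. Springer. arXiv:cs/0507045.
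\item Jones, J. P., \& Shepherdson, J. C. (1983). Variants of Robinson's essentially undecidable theory $R$. \emph{Archiv f\"ur mathematische Logik und Grundlagenforschung} 23, 61--64.
\item Kleene, S. C. (1950). A symmetric form of G\"odel's theorem. \emph{Indagationes Mathematicae} 12, 244--246.
\item Kurahashi, T., \& Visser, A. (2023). Certified $\Sigma_1$-sentences. arXiv:2306.13049.
\item Presburger, M. (1929). \"Uber die Vollst\"andigkeit eines gewissen Systems der Arithmetik ganzer Zahlen, in welchem die Addition als einzige Operation hervortritt. \emph{Comptes Rendus du I Congr\`es des Math\'ematiciens des Pays Slaves}, 92--101.
\item Robinson, J. (1949). Definability and decision problems in arithmetic. \emph{Journal of Symbolic Logic} 14, 98--114.
\item Rosser, J. B. (1936). Extensions of some theorems of G\"odel and Church. \emph{Journal of Symbolic Logic} 1, 87--91.
\item Routley, R., Plumwood, V., Meyer, R. K., \& Brady, R. T. (1982). \emph{Relevant Logics and Their Rivals}. Ridgeview.
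\item Sch\"utte, K. (1960). Syntactical and semantical properties of simple type theory. \emph{Journal of Symbolic Logic} 25, 305--326.
\item Tarski, A. (1951). \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press.
\item Tarski, A., Mostowski, A., \& Robinson, R. M. (1953). \emph{Undecidable Theories}. North-Holland.
\item Vaught, R. L. (1962). On a theorem of Cobham concerning undecidable theories. In \emph{Logic, Methodology and Philosophy of Science}, 14--25. Stanford University Press.
\end{list}

\end{document}
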